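\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cplx}{{\mathbb C}}
\newcommand{\ga}{{\mathbb G}_{a}}
\newcommand{\gm}{{\mathbb G}_{m}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\mathrm{ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
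\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{thm}

\title{{\bf Algebraic ellipticity, coverings, and special groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the linear algebraic groups $H$ for which Gromov's algebraic ellipticity descends along all $H$-torsors: they are exactly the special groups of Serre. The same groups are characterized by the property that every fiber bundle with structure group $H$, elliptic base and elliptic fiber has elliptic total space.

In particular, every non-trivial finite group acts freely on a flexible smooth affine variety with non-elliptic quotient. This answers negatively, in the algebraic category, a question of Forstneri\v{c} on unramified coverings. We also construct a free action of $(\Z/2)^3$ on a product of affine quadrics whose quotient carries no non-trivial spray at all.
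\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
A smooth variety is \emph{elliptic} in the sense of Gromov \cite[\S 3.5]{Gromov} if each of its points can be moved in all directions by an algebraic family of maps from affine spaces, called a spray. This condition is the source of the algebraic approximation and interpolation theorems of Oka theory (see \cite{LT}). Many varieties are now known to satisfy it, including flexible varieties \cite{AFKKZ}, smooth projective rational varieties \cite{Banecki}, and smooth quartic double solids \cite{DKZ}. Much less is known about its behavior under standard geometric operations; see \cite{Zaidenberg} for a survey.

The simplest such operation is passage to a covering space. A connected finite \'etale cover of an elliptic variety is elliptic (see \cite[Proposition 6.4.10]{Forstneric} and \cite[Remark 2(a)]{LT}). Whether this implication can be reversed is the algebraic case of \cite[Problem 6.4.11]{Forstneric}; see also \cite[\S 4.3]{Zaidenberg}. A Galois cover is a torsor under a finite group, and one can ask the same question for torsors under any linear algebraic group. The goal of this paper is to answer it for every group.

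\subsubsection*{The holomorphic story}
Over $\cplx$, the relevant holomorphic notion is that of an Oka manifold. For it the following statements hold (see \cite[\S 5.6]{Forstneric}).
\begin{itemize}
\item {\bf Descent.} The base of a principal bundle under a complex Lie group is Oka if the total space is. This includes unramified Galois coverings.
\item {\bf Ascent.} A holomorphic fiber bundle with Oka base and Oka fiber has Oka total space.
\item {\bf Sprays.} A Stein manifold is Oka if and only if it has a dominating holomorphic spray.
\end{itemize}
Thus, among Stein manifolds, holomorphic ellipticity has both the descent and the ascent property, whatever the structure group.

\subsubsection*{The algebraic story and its complications}
Algebraic sprays must be defined on Zariski open sets, while torsors are in general only \'etale locally trivial. Serre called a group \emph{special} if all its torsors are Zariski locally trivial. Connected solvable groups and the groups $SL_n$ and $Sp_{2n}$ are special. Non-trivial finite groups are not, and neither is $PGL_n$ for $n\geq 2$. Our main result, Theorem \ref{thm:main}, says that this distinction governs both properties.
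\begin{itemize}
\item {\bf Descent} of ellipticity holds for all $H$-torsors if and only if $H$ is special. In particular, it fails for every non-trivial finite group, even when the covering variety is affine and flexible (Corollary \ref{cor:finite}).
\item {\bf Ascent} of ellipticity holds for all fiber bundles with structure group $H$ if and only if $H$ is special. It already fails for a simply connected affine variety of dimension $8$ (Example \ref{ex:explicit}).
\item {\bf Sprays} can disappear entirely. There is a quotient of a homogeneous affine variety by a free action of $(\Z/2)^3$ on which every spray is trivial (Theorem \ref{thm:quadrics}).
\end{itemize}

The obstruction is arithmetic. A spray on $Y$ produces affine lines through the generic point of $Y$ that are defined over the function field $k(Y)$. Although $k$ is algebraically closed, semisimple groups over $k(Y)$ can be anisotropic, and an anisotropic group contains no affine line. We show that any failure of $H$ to be special can be converted into such a group. The conversion uses a Levi subgroup when $H$ is connected, and a generic crossed product when it is not.

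\begin{rem}
The closest earlier results that we know are positive. Besides the result on covers quoted above, ellipticity passes from a product to its factors (L\'arusson; see \cite[Lemma 3.6]{AKZ}), and from stably uniformly rational projective varieties to their punctured cones \cite{AKZ}. The absence of affine lines in anisotropic groups is classical, and was exploited in $\A^1$-homotopy theory by Balwe and Sawant \cite{BalweSawant}. A conjectural characterization of special groups by a different geometric property, purity for torsors, appears in \cite{AntieauWilliams}.
\end{rem}

\begin{rem}
We do not treat the holomorphic case of Forstneri\v{c}'s problem. Nor do we treat the variant in \cite[\S 4.3]{Zaidenberg}, which concerns ramified coverings of complete varieties. Our obstruction uses the point at infinity of the affine line, and says nothing about complete varieties.
\end{rem}

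\subsubsection*{Overview of sections}
Section \ref{s:sprays} recalls the local criterion for ellipticity and proves descent and ascent for special groups. It also provides a supply of flexible varieties.

Section \ref{s:anisotropic} develops the obstruction (Proposition \ref{prop:obstruction}) and constructs the anisotropic groups to which it applies.

Section \ref{s:main} states and proves the classification, Theorem \ref{thm:main}.

Section \ref{s:examples} contains the quotient without sprays, whose construction is elementary and independent of Section \ref{s:anisotropic}, and some further examples.

\subsubsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic $0$, and all other fields contain $k$. Varieties are irreducible and separated. A \emph{group} is a linear algebraic group, not necessarily connected. Semisimple groups are connected, and $R_u(H)$ denotes the unipotent radical of $H$. A semisimple group over a field is \emph{anisotropic} if it has no proper parabolic subgroup defined over that field.

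Torsors are locally trivial for the \'etale topology. Groups act on the left; unless we say otherwise, a closed subgroup $\Gamma\subset G$ acts on $G$ by $\gamma\cdot g=g\gamma^{-1}$. If $P$ is an $H$-torsor and $W$ is an $H$-variety, then $P\times^H W$ denotes the quotient of $P\times W$ by the diagonal action. For a torsor $E$ over a field we write ${}^EW$ for this twisted form of $W$.

\section{Sprays and special groups}
\label{s:sprays}
In this section we prove the positive half of the main theorem. We begin by putting ellipticity in a form suited to Zariski local arguments.

\subsubsection*{Local sprays}
A \emph{spray} on a smooth variety $X$ is a vector bundle $E\to X$ with a morphism $s:E\to X$ such that $s(0_x)=x$ for all $x$. It is \emph{dominating} if each restriction $E_x\to X$ is a submersion at $0_x$. The variety $X$ is \emph{elliptic} if it has a dominating spray.

\begin{defn}
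A \emph{local spray} on $X$ is a morphism $s:U\times\A^r\to X$, with $U\subset X$ open and non-empty, such that $s(u,0)=u$ for all $u\in U$. It is \emph{dominating at $x\in U$} if $s(x,\cdot)$ is a submersion at $0$. It is \emph{trivial} if $s(u,a)=u$ for all $u$ and $a$.
\end{defn}

\begin{thm}[{\cite[\S 3.5.B]{Gromov}, \cite{KZ}}]
\label{thm:local}
A smooth variety $X$ is elliptic if and only if for every closed point $x\in X$ there is a local spray dominating at $x$.
\end{thm}

Suppose that each tangent space of $X$ is spanned by velocity vectors of $\ga$-actions on $X$. Composing finitely many of these actions gives a local spray dominating at any prescribed point, so $X$ is elliptic. This applies to every homogeneous space of $SL_N$. A smooth affine variety with this property is called \emph{flexible} \cite{AFKKZ}. Semisimple groups are flexible, by left translation, and products of flexible varieties are flexible.

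\begin{lem}
\label{lem:flexible}
Let $A$ be a connected group and $L\subset A$ a reductive closed subgroup. Assume that the torsor $A\to A/L$ is Zariski locally trivial, and that the Lie algebra of $A$ is spanned by those of $L$ and of subgroups isomorphic to $\ga$. If $W_0$ is a flexible affine $L$-variety, then $W=A\times^LW_0$ is a flexible affine variety.
\end{lem}

\begin{proof}
The base $A/L$ is affine because $L$ is reductive, so $W$ is smooth and affine. The $\ga$-subgroups of $A$ act on $W$ by left translation, and their velocity vectors span every tangent space of $A/L$. It remains to treat vertical directions.

Choose $f\in\O(A/L)$ such that the torsor is trivial where $f\neq0$; these open sets cover $A/L$. Then $\O(W)[1/f]\cong\O(A/L)[1/f]\otimes\O(W_0)$. A locally nilpotent derivation of $\O(W_0)$ gives a locally nilpotent derivation $\partial$ of this ring with $\partial f=0$. For $m\gg0$, the derivation $f^m\partial$ preserves $\O(W)$ and is locally nilpotent. Such derivations span the vertical tangent spaces at all points where $f\neq 0$.
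\end{proof}

\subsubsection*{Special groups}
We use the following facts from \cite{Serre58}. Special groups are connected. Connected solvable groups, the groups $SL_N$, and products of special groups are special. A closed subgroup $H\subset SL_N$ is special if and only if $SL_N\to SL_N/H$ is Zariski locally trivial. By homogeneity, this holds as soon as the generic fiber is a trivial torsor. Consequently, \emph{a non-special group has a non-trivial torsor over some field}.

\begin{rem}
By Grothendieck \cite{Grothendieck}, a semisimple group is special if and only if it is a product of groups $SL_n$ and $Sp_{2n}$. We will not need this classification.
\end{rem}

\subsubsection*{Descent and ascent}
For descent it is enough that the action extend to a special group. The larger group need not act freely.

\begin{prop}
\label{prop:descent}
Let $H$ be a special group acting on an elliptic variety $V$, and let $\Gamma\subset H$ be a closed subgroup. Suppose that $\pi:V\to Y$ is a $\Gamma$-torsor over a variety $Y$ for the restricted action. Then $Y$ is elliptic.
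\end{prop}

\begin{proof}
The variety $Y$ is smooth, since $\pi$ is smooth and surjective. Fix a closed point $y\in Y$. The $H$-torsor induced from $\pi$ has a section over a neighborhood $U$ of $y$. Such a section amounts to a morphism $h:\pi^{-1}(U)\to H$ with $h(\gamma v)=\gamma h(v)$ for $\gamma\in\Gamma$. The expressions $h(v)^{-1}v$ and $\pi(h(v)w)$ are unchanged when $v$ is replaced by $\gamma v$. They therefore define morphisms
\[
\sigma:U\longrightarrow V,\qquad q:U\times V\longrightarrow Y,
\]
and $q(u,\sigma(u))=u$. The map $q(y,\cdot)$ is the composite of an automorphism of $V$ with $\pi$, so it is smooth.

Choose a local spray $s:U'\times\A^r\to V$ dominating at $\sigma(y)$, and shrink $U$ so that $\sigma(U)\subset U'$. Then
\[
(u,a)\longmapsto q\bigl(u,s(\sigma(u),a)\bigr)
\]
is a local spray on $Y$ dominating at $y$. Now apply Theorem \ref{thm:local}.
\end{proof}

For ascent we use homotopy invariance of torsors in the following form.

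\begin{thm}[{\cite[\S 3.3]{AHW}}]
\label{thm:BQ}
Let $G$ be a connected reductive group over $k$ and $U$ a smooth affine variety. Every Zariski locally trivial $G$-torsor on $U\times\A^r$ is pulled back from $U$.
\end{thm}

\begin{prop}
\label{prop:ascent}
Let $H$ be special, $P\to B$ an $H$-torsor over an elliptic variety, and $W$ an elliptic $H$-variety. Then $Y=P\times^HW$ is elliptic.
\end{prop}

\begin{proof}
Fix a closed point $y\in Y$, lying over $b\in B$. Choose a local spray $s:U\times\A^r\to B$ dominating at $b$, with $U$ affine and $P$ trivial over $U$. The $H/R_u(H)$-torsor induced from $s^*P$ is Zariski locally trivial, and is trivial on $U\times\{0\}$. By Theorem \ref{thm:BQ} it is trivial. Thus $s^*P$ reduces to $R_u(H)$, and is therefore trivial because $U\times\A^r$ is affine.

Hence $s$ lifts to $\tilde s:U\times\A^r\to P$. The map $(u,w)\mapsto[\tilde s(u,0),w]$ identifies $U\times W$ with the part of $Y$ over $U$. Write $y=(b,w_0)$, and choose a local spray $s'$ on $W$ dominating at $w_0$. Then
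\[
\bigl((u,w),a,a'\bigr)\longmapsto[\tilde s(u,a),s'(w,a')]
\]
is a local spray on $Y$. At $y$, the variables $a'$ span the vertical tangent space and the variables $a$ map onto $T_bB$. So this local spray is dominating at $y$.
\end{proof}

\section{Anisotropic groups and obstructions to sprays}
\label{s:anisotropic}
The aim of this section is to construct varieties with a non-constant function that no spray can change. They are total spaces of semisimple group schemes with anisotropic generic fiber. We first prove the obstruction, and then give two ways of producing such group schemes.

\subsubsection*{Group schemes over the affine line}
We need two classical theorems.

\begin{thm}[Raghunathan--Ramanathan {\cite{RR}}]
\label{thm:RR}
Let $K$ be a field of characteristic $0$ and $G$ a connected reductive $K$-group. Every $G$-torsor on $\A^1_K$ is pulled back from $\Spec K$.
\end{thm}

In \cite{RR} the torsor is assumed to be trivial over $\A^1_{\overline K}$. This is automatic in characteristic $0$. Indeed, the torsor is trivial over $\overline K(t)$ by \cite[Theorem 1.9]{Steinberg}. By the valuative criterion it then reduces to a Borel subgroup over $\A^1_{\overline K}$, and torsors under a split solvable group on the affine line are trivial.

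\begin{thm}[Bruhat--Tits--Rousseau; see {\cite{Prasad}}]
\label{thm:BTR}
If $G$ is an anisotropic semisimple group over a complete discretely valued field $F$, then $G(F)$ is bounded. That is, every regular function on $G$ is bounded on $G(F)$.
\end{thm}

Let $S$ be a semisimple $k$-group and $S_{\ad}$ its adjoint group, acting on $S$ by conjugation. An $S_{\ad}$-torsor $\mathcal P$ determines a semisimple group scheme $\mathcal P\times^{S_{\ad}}S$ over its base. For a section $g$ of this group scheme, $\tr\Ad(g)$ denotes the trace of $g$ on the Lie algebra. It is a regular function on the base.

\begin{lem}
\label{lem:trace}
Let $\mathcal P$ be an $S_{\ad}$-torsor on $\A^1_K$, and suppose that the fiber of $\mathcal S=\mathcal P\times^{S_{\ad}}S$ at $0$ is anisotropic. Then $\tr\Ad(g)\in K[t]$ is constant for every section $g$ of $\mathcal S$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:RR}, we have $\mathcal S\cong S'\times\A^1_K$, where $S'$ is the fiber at $0$. Thus $g\in S'(K[t])$. Put $F=K((t^{-1}))$. The scheme of proper parabolic subgroups of $S'$ is projective and has no $K$-point. By the valuative criterion it has no $F$-point, so $S'_F$ is anisotropic.

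By Theorem \ref{thm:BTR}, the powers of the matrix $\Ad(g)$ are bounded. Its eigenvalues are therefore integral over $K[[t^{-1}]]$. Hence its trace lies in $K[t]\cap K[[t^{-1}]]=K$.
\end{proof}

\subsubsection*{The obstruction}
\begin{defn}
\label{defn:anisotropic}
Let $S$ be a non-trivial semisimple group. A homomorphism $\rho:\Gamma\to S_{\ad}$ is \emph{anisotropic} if there is a field $\Omega$ and a $\Gamma$-torsor $E$ over $\Omega$ such that ${}^ES$ is anisotropic.
\end{defn}

\begin{construction}
\label{con:Y}
Let $\rho:\Gamma\to S_{\ad}$ be a homomorphism, with $S$ semisimple and non-trivial. Embed $\Gamma$ as a closed subgroup in a product $G$ of special linear groups. Set
\[
Y(G,\rho)=G\times^\Gamma S.
\]
This is a smooth variety, affine over $G/\Gamma$. The function $x\mapsto\tr\Ad(x)$ on $S$ is invariant under conjugation, and is not constant on a maximal torus. It therefore induces a non-constant regular function $\chi$ on $Y(G,\rho)$.
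\end{construction}

\begin{prop}
\label{prop:obstruction}
If $\rho$ is anisotropic, then every local spray $s:U\times\A^r\to Y(G,\rho)$ satisfies
\[
\chi(s(u,a))=\chi(u).
\]
In particular, $Y(G,\rho)$ is not elliptic.
\end{prop}

\begin{proof}
Write $Y=Y(G,\rho)$, with generic point $\eta$ and function field $K$. Let $\mathcal S$ be the twist of $S$ by the $\Gamma$-torsor $G\times S\to Y$. The projection $G\times S\to S$ is equivariant. It defines a section $\tau$ of $\mathcal S$ over $Y$ with $\tr\Ad(\tau)=\chi$.

We claim that $\mathcal S_\eta$ is anisotropic. Choose $\Omega$ and $E$ as in Definition \ref{defn:anisotropic}. Since $H^1(\Omega,G)$ is trivial, $E$ is the fiber of $G\to G/\Gamma$ at an $\Omega$-point. The identity of $S$ gives a section of $Y\to G/\Gamma$. So there is a point $y\in Y(\Omega)$ with $\mathcal S_y\cong{}^ES$.

The local ring of $Y$ at the image of $y$ is regular. Hence it is dominated by a valuation ring of $K$ with the same residue field. The scheme of proper parabolic subgroups of $\mathcal S$ is projective over $Y$. A $K$-point of this scheme over $\eta$ would therefore specialize to an $\Omega$-point over $y$. This contradicts the choice of $E$ and proves the claim.

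Now let $s$ be a local spray and fix $a\in k^r$. The formula $c(t)=s(\eta,ta)$ defines a morphism $c:\A^1_K\to Y$ with $c(0)=\eta$. By Lemma \ref{lem:trace}, applied to $c^*\mathcal S$ and its section $c^*\tau$, the polynomial $\chi\circ c$ is constant. Comparing $t=0$ with $t=1$ gives the asserted identity at $\eta$, and hence on $U$. As $\chi$ is not constant, no map $s(u,\cdot)$ is dominant. So $Y$ is not elliptic.
\end{proof}

\subsubsection*{Levi subgroups}
The next lemma is the usual passage to the anisotropic kernel, phrased for torsors.

\begin{lem}
\label{lem:levi}
Let $H_0$ be a connected reductive group that has a non-trivial torsor over some field. Then there is a parabolic subgroup of $H_0$, with Levi subgroup $L$, such that $S=[L,L]$ is non-trivial and the natural homomorphism $L\to S_{\ad}$ is anisotropic.
\end{lem}

\begin{proof}
Let $E$ be a non-trivial $H_0$-torsor over $\Omega$. Among the parabolic subgroups of $H_0$ to which $E$ reduces, $H_0$ itself included, choose a minimal one $Q$. Let $E_Q$ be a reduction and $L$ a Levi subgroup of $Q$. The group $Q$ is not solvable, since otherwise $E_Q$, and hence $E$, would be trivial. Thus $S=[L,L]$ is non-trivial.

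Consider the $L$-torsor $E_L=E_Q/R_u(Q)$. Suppose ${}^{E_L}S$ has a proper parabolic subgroup over $\Omega$. Then $E_L/Q'$ has an $\Omega$-point for some proper parabolic subgroup $Q'\subset L$. Since $E_L/Q'=E_Q/(Q'R_u(Q))$, the torsor $E$ reduces to the parabolic subgroup $Q'R_u(Q)\subsetneq Q$. This contradicts minimality.
\end{proof}

\subsubsection*{Crossed products}
A finite cyclic group has no anisotropic homomorphism, because its image lies in a torus. For disconnected groups we must therefore enlarge the group first. We use the standard construction of generic crossed products (see \cite{Saltman}), whose proof we recall.

\begin{lem}
\label{lem:crossed}
Let $\Lambda_0/\Omega_0$ be a Galois field extension whose group $\Delta$ has order $n$. There is a field extension $\Omega/\Omega_0$ such that $\Lambda=\Lambda_0\otimes_{\Omega_0}\Omega$ is a field and $\Br(\Lambda/\Omega)$ has an element of order $n$.
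\end{lem}

\begin{proof}
Choose an exact sequence of $\Z[\Delta]$-modules
\[
0\longrightarrow M\longrightarrow\Z[\Delta]^{m}\longrightarrow\Z[\Delta]\longrightarrow\Z\longrightarrow0 .
\]
Dimension shifting gives $H^2(\Delta,M)\cong\Z/n$. Let $\Lambda$ be the fraction field of the Laurent polynomial ring $\Lambda_0[M]$, with $\Delta$ acting on both $\Lambda_0$ and $M$. Put $\Omega=\Lambda^\Delta$. The action is faithful, so $\Lambda/\Omega$ is Galois with group $\Delta$, and $\Lambda=\Lambda_0\otimes_{\Omega_0}\Omega$.

Since $\Lambda_0[M]$ is factorial, there is an exact sequence of $\Delta$-modules
\[
0\longrightarrow\Lambda_0^*\oplus M\longrightarrow\Lambda^*\longrightarrow D\longrightarrow0,
\]
where $D$ is the free abelian group on the height one primes. It is a permutation module, so $H^1(\Delta,D)=0$. Therefore $H^2(\Delta,M)$ injects into $H^2(\Delta,\Lambda^*)=\Br(\Lambda/\Omega)$.
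\end{proof}

Now let $H$ be a disconnected group, and let $\Delta=H/H^\circ$ have order $n\geq2$. The regular representation embeds $\Delta$ in $PGL_n$ as a group of permutation matrices. This group normalizes the diagonal torus $T\subset PGL_n$. Letting $H$ act on $T$ through $\Delta$, we obtain a homomorphism
\[
\rho:T\rtimes H\longrightarrow T\rtimes\Delta\subset PGL_n=(SL_n)_{\ad}.
\]

\begin{lem}
\label{lem:disconnected}
The homomorphism $\rho:T\rtimes H\to PGL_n$ is anisotropic.
\end{lem}

\begin{proof}
Embed $H$ in $SL_N$, and let $E_0$ be the generic fiber of $SL_N\to SL_N/H$. The $\Delta$-torsor induced from $E_0$ is given by the field extension $k(SL_N/H^\circ)/k(SL_N/H)$. Apply Lemma \ref{lem:crossed} to this extension, and let $E$ be the base change of $E_0$ to $\Omega$. We view $E$ as a torsor under $\Gamma=T\rtimes H$ by means of the inclusion $H\subset\Gamma$.

Twisting by $E$ turns $PGL_n$ into the projective linear group of the $\Omega$-vector space $\Lambda$. It turns $T$ into the subtorus $T'=(R_{\Lambda/\Omega}\gm)/\gm$. By Hilbert's Theorem 90 and Shapiro's lemma, the connecting homomorphism is an isomorphism
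\[
H^1(\Omega,T')\stackrel{\sim}{\longrightarrow}\Br(\Lambda/\Omega).
\]
Choose a class of order $n$ on the left. Its image under the twisting bijection $H^1(\Omega,{}^E\Gamma)\cong H^1(\Omega,\Gamma)$ of \cite[I, \S 5.3]{SerreGC} is a $\Gamma$-torsor $E'$.

Through $\rho$, the torsor $E'$ defines a central simple algebra $\mathcal A$ of degree $n$. The algebra defined by $E$ is $\operatorname{End}_\Omega(\Lambda)$, which is split. So the Brauer class of $\mathcal A$ is, up to sign, the chosen class. Its order is $n$, and the order divides the index, so $\mathcal A$ is a division algebra. Hence ${}^{E'}SL_n=SL_1(\mathcal A)$ is anisotropic.
\end{proof}

\section{Descent and ascent characterize special groups}
\label{s:main}
We can now state the main theorem.

\begin{thm}
\label{thm:main}
For a linear algebraic group $H$ over $k$, the following conditions are equivalent.
\begin{enumerate}
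\item[i)] The group $H$ is special.
\item[ii)] For every $H$-torsor $V\to Y$ of smooth varieties with $V$ elliptic, $Y$ is elliptic.
\item[iii)] Every variety of the form $P\times^HW$, where $P$ is an $H$-torsor over an elliptic variety and $W$ is an elliptic $H$-variety, is elliptic.
\end{enumerate}
More precisely, suppose that $H\subset SL_N$ is not special. Then there is a flexible smooth affine $H$-variety $W$ such that
\[
Y=SL_N\times^HW
\]
has a non-constant regular function preserved by every local spray. If $H$ is reductive, then $Y$ is affine.
\end{thm}

For a non-special group, the plan is to choose $W$ so that $Y$ is one of the varieties of Construction \ref{con:Y}. Both $W$ and $Y$ will be bundles with fiber a semisimple group $S$. The bundle $W$ will be Zariski locally trivial, which makes it flexible. The bundle $Y$ will have anisotropic generic fiber, which obstructs its sprays.

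\subsubsection*{Proof of Theorem \ref{thm:main}}
\begin{proof}
Condition (i) implies (ii) by Proposition \ref{prop:descent} with $\Gamma=H$. It implies (iii) by Proposition \ref{prop:ascent}.

Both converses follow from the more precise statement. Indeed, $Y$ is then not elliptic. It is the base of the $H$-torsor $SL_N\times W\to Y$, whose total space is flexible, so (ii) fails. It is also a bundle with fiber $W$ over the elliptic variety $SL_N/H$, so (iii) fails. If $H$ is reductive, then $SL_N/H$ is affine, and hence so is $Y$. It remains to construct $W$.

\medskip\noindent\emph{Case 1: $H$ is connected.}
Write $H=R_u(H)\rtimes H_0$ with $H_0$ connected reductive. Since $H$ is not special, it has a non-trivial torsor over some field. Torsors under $R_u(H)$ over fields are trivial, so the induced $H_0$-torsor is non-trivial. Lemma \ref{lem:levi} gives a parabolic subgroup $Q\subset H_0$, a Levi subgroup $L\subset Q$, and an anisotropic homomorphism $\rho:L\to S_{\ad}$ with $S=[L,L]$. Put
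\[
W=H\times^LS,
\]
with $H$ acting by left translation.

Let $Q^-$ be the parabolic subgroup opposite to $Q$ with Levi subgroup $L$. By the Bruhat decomposition, multiplication defines an open immersion
\[
R_u(H)\times R_u(Q^-)\times R_u(Q)\times L\longrightarrow H .
\]
So $H\to H/L$ is trivial over a non-empty open set, and therefore Zariski locally trivial by translation. Moreover, the Lie algebra of $H$ is spanned by those of $L$ and of three unipotent subgroups. Lemma \ref{lem:flexible} shows that $W$ is affine and flexible.

The map $(g,h,x)\mapsto(gh,x)$ identifies $SL_N\times^HW$ with $SL_N\times^LS=Y(SL_N,\rho)$. Proposition \ref{prop:obstruction} now provides the required function.

\medskip\noindent\emph{Case 2: $H$ is disconnected.}
Let $\Gamma=T\rtimes H$ and $\rho:\Gamma\to PGL_n$ be as in Lemma \ref{lem:disconnected}. Choose a closed embedding $\Gamma\subset SL_{N'}$. The group $\Gamma$ acts diagonally on $SL_{N'}\times SL_n$, the action on the second factor being conjugation through $\rho$. Put
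\[
W=SL_{N'}\times^TSL_n,
\]
with the residual action of $H=\Gamma/T$. Tori are special, so Lemma \ref{lem:flexible} shows that $W$ is affine and flexible.

Embed $\Gamma$ in $G=SL_N\times SL_{N'}$, using the projection $\Gamma\to H$ for the first factor. Then
\[
SL_N\times^HW=(SL_N\times SL_{N'}\times SL_n)/\Gamma=Y(G,\rho).
\]
Since $\rho$ is anisotropic, Proposition \ref{prop:obstruction} applies again.
\end{proof}

\begin{cor}
\label{cor:finite}
Every non-trivial finite group acts freely on a flexible smooth affine variety in such a way that the quotient is not elliptic. In particular, ellipticity does not descend along \'etale double covers.
\end{cor}

\begin{proof}
A non-trivial finite group is disconnected, hence not special. Take its diagonal action on the variety $SL_N\times W$ of Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Suppose that $k=\cplx$ and that $H$ is reductive. The variety $Y$ constructed above is a Stein manifold, and a holomorphic fiber bundle with homogeneous base and fiber. By the results recalled in the introduction, it has a dominating holomorphic spray. The failure in Theorem \ref{thm:main} is thus purely algebraic.
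\end{rem}

\section{Coverings without sprays, and examples}
\label{s:examples}
The varieties $Y(G,\rho)$ still have many sprays, which come from the left action of $G$. We now show that a finite unramified quotient can lose all of them.

\subsubsection*{A product of quadrics}
Let $\Gamma=(\Z/2)^3$, written multiplicatively. Each $g\neq1$ in $\Gamma$ is sent to $-1$ by four characters. Choose three distinct such characters $\chi_{g,1},\chi_{g,2},\chi_{g,3}$. Let $\Gamma$ act on the affine quadric and on the conic
\[
Q_g=\{x_1^2+x_2^2+x_3^2=1\}\subset\A^3,\qquad C_g=\{x_1^2+x_2^2+x_3^2=0\}\subset\PP^2
\]
by multiplying $x_i$ by $\chi_{g,i}$. Put $V=\prod_{g\neq1}Q_g$. This variety is homogeneous under the semisimple group $(SO_3)^7$, so it is flexible. The element $g$ acts on $Q_g$ by $x\mapsto-x$, so $\Gamma$ acts freely on $V$.

\begin{thm}
\label{thm:quadrics}
Every local spray on the smooth affine variety $V/\Gamma$ is trivial.
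\end{thm}

The proof rests on a lemma. Its method is the familiar linearization obstruction, known as the Amitsur subgroup in equivariant birational geometry (see \cite{BCDP}).

\begin{lem}
\label{lem:noconic}
For each $g\neq 1$, there is no $\Gamma$-equivariant rational map $V\dashrightarrow C_g$.
\end{lem}

\begin{proof}
Each factor $Q_h$ of $V$ is the complement of a smooth curve of type $(1,1)$ in a projective quadric $\PP^1\times\PP^1$. Hence $\O(V)^*=k^*$ and
\[
\Pic(V)=\bigoplus_{h\neq1}\Pic(Q_h),\qquad\Pic(Q_h)=\Z^2/\Z(1,1).
\]
The group $\Gamma$ preserves each summand. The element $h$ acts on the closure of $Q_h$ as a reflection. It therefore exchanges the two rulings and acts on $\Pic(Q_h)$ by $-1$. It follows that $\Pic(V)^\Gamma=0$.

The characters $\chi_{g,i}$ are distinct, so the only fixed points of $\Gamma$ in $\PP^2$ are the coordinate points. None of them lies on $C_g$.

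Suppose $\varphi:V\dashrightarrow C_g\cong\PP^1$ is equivariant. It is not constant, since $C_g$ has no fixed point. It is defined outside a closed subset of codimension at least $2$. The class of $\varphi^*\O_{\PP^1}(1)$ in $\Pic(V)$ is invariant, hence zero. So $\varphi=[f_0:f_1]$ for linearly independent functions $f_0,f_1\in\O(V)$ with no common divisorial zero. This pair is unique up to a scalar, because $\O(V)^*=k^*$.

By equivariance, $\Gamma$ preserves the span of $f_0$ and $f_1$, and the resulting representation lifts the action on $C_g$ to $GL_2$. A representation of an abelian group has an eigenvector, which gives a fixed point on $C_g$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadrics}]
Put $\Lambda=k(V)$ and $K=\Lambda^\Gamma$. As in the proof of Proposition \ref{prop:obstruction}, we restrict a local spray to the generic point and to lines through the origin. It then suffices to show that a morphism $c:\A^1_K\to V/\Gamma$ sending $0$ to the generic point is constant.

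In characteristic $0$, every finite \'etale cover of $\A^1_K$ is pulled back from $\Spec K$. So the pull-back of $V\to V/\Gamma$ along $c$ is $\A^1_\Lambda$, and $c$ lifts to an equivariant morphism $\A^1_\Lambda\to V$. Its component in $Q_g$ is given by polynomials $p_1,p_2,p_3\in\Lambda[t]$ with
\[
p_1^2+p_2^2+p_3^2=1,
\]
and $\Gamma$ acts on the coefficients of $p_i$ through $\chi_{g,i}$.

Suppose $d=\max_i\deg p_i$ is positive, and let $a_i$ be the coefficient of $t^d$ in $p_i$. Then $a_1^2+a_2^2+a_3^2=0$. So $[a_1:a_2:a_3]$ is an equivariant rational map $V\dashrightarrow C_g$, contradicting Lemma \ref{lem:noconic}. Thus all the components are constant, and so is $c$.
\end{proof}

\subsection*{Examples}
\begin{ex}
\label{ex:explicit}
Identify $SL_2$ with the quadric $z^2+w^Tw=1$, where $w\in\A^3$. Then conjugation by $PGL_2\cong SO_3$ fixes $z$ and acts in the standard way on $w$. The isomorphism $\rho:SO_3\to PGL_2$ is anisotropic, because there is a quaternion division algebra over the rational function field $k(a,b)$. The map $(g,z,w)\mapsto((gg^T)^{-1},gw,z)$ identifies $Y(SL_3,\rho)$ with
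\[
Y=\{(A,v,z)\ :\ A=A^T,\ \det A=1,\ v^TAv+z^2=1\},
\]
where $A$ is a $3\times3$ matrix, $v\in\A^3$ and $z\in\A^1$.

This smooth affine variety of dimension $8$ is a fiber bundle with flexible base $SL_3/SO_3$ and flexible fiber $SL_2$. Over $\cplx$ the base and the fiber are simply connected, and hence so is $Y$. By Proposition \ref{prop:obstruction}, every local spray on $Y$ preserves $\chi=4z^2-1$. So $Y$ is not elliptic.
\end{ex}

\begin{ex}
In the positive direction, let a finite group $\Gamma$ act freely on a quasi-projective elliptic variety $V$. If the action extends to a connected solvable group, then $V/\Gamma$ is elliptic by Proposition \ref{prop:descent}. Similarly, suppose a reductive subgroup $\Gamma\subset SL_n\times SL_n$ acts freely on $SL_n$ by $(a,b)\cdot x=axb^{-1}$. Then the quotient is elliptic, although it need not be a homogeneous space. By contrast, the action in Theorem \ref{thm:quadrics} cannot extend to any special group.
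\end{ex}

The proof of Theorem \ref{thm:quadrics} uses finite groups that act on conics without fixed points, and a cyclic group never does so. Corollary \ref{cor:finite} therefore leaves open the following sharper question.

\begin{question}
Can a flexible smooth affine variety carry a free involution whose quotient has only trivial sprays?
\end{question}

\end{document}
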